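\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
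\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cyc}{CC}

\title{The adapted cones of a multifiltered $\mathcal D$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cM=\cD^r/\cN$ be a germ of a coherent analytic $\cD$-module, with a good multifiltration along $k$ transverse hypersurfaces. A rational cone is adapted, in Sabbah's sense, if the corresponding Rees module is flat over the toric ring of the cone. Castro-Jim\'enez and Granger proved that a basic cone is adapted when it lies in a cone of the analytic standard fan. We determine all the adapted cones: a cone, simplicial or not, is adapted if and only if $\gr^L(\cN)$ is constant on the relative interior of each of its faces. When $\cM$ is regular holonomic, we show that the sets on which $\gr^L(\cN)$ is constant are convex and form a fan, whose subdivisions are exactly the adapted fans. A coarsest adapted fan also exists for every coherent module if $k\le2$. For each $k\ge3$ there is an irregular holonomic module which has none.
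\end{abstract}

\section{Introduction}

A presentation $\cM=\cD^r/\cN$ of a germ of a coherent module over the ring of analytic differential operators, together with $k$ transverse smooth hypersurfaces, defines a filtration of $\cM$ indexed by $\ZZ^k$. To a rational polyhedral cone $\Gamma$ of non-negative linear forms on $\QQ^k$, Sabbah \cite{Sab1} attaches a Rees module $\cR^\Gamma(\cM)$ over the toric ring $A_\Gamma$, and he calls $\Gamma$ adapted when this module is flat. The proof that a fan of adapted cones exists was completed by Castro-Jim\'enez and Granger \cite{CG}. They showed that a basic cone is adapted as soon as it lies in a cone of the analytic standard fan \cite{ACG} of the homogenized module $h(\cN)$. This condition is far from necessary. The whole quadrant may be adapted while the standard fan has arbitrarily many cones (section \ref{sec:standard}).

Our first purpose is to give a necessary and sufficient condition, for arbitrary cones and without homogenization. We prove that $\Gamma$ is adapted if and only if $\gr^L(\cN)$ is constant as $L$ runs through the relative interior of any given face of $\Gamma$ (Theorem \ref{thm:criterion}).

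Our second purpose is to decide whether there is a coarsest adapted fan. The difficulty is that the forms $L$ giving the same module $\gr^L(\cN)$ need not make up a convex set. We prove that they do when $\cM$ is regular holonomic, and that these sets are then the relatively open cones of a coarsest adapted fan (Theorem \ref{thm:regular}). This covers the module $\cD_{X\times\CC^k}f^\lambda$ occurring in the Bernstein--Sato equations of $f=(f_1,\dots,f_k)$, which is the direct image of $\cO_X$ by the graph of $f$. Without regularity a coarsest adapted fan exists for $k\le2$, and may fail to exist for every $k\ge3$, even for holonomic modules (Theorem \ref{thm:general}).

Adapted fans have since been used by Wu \cite{Wu} and by Davis and Yang \cite{DY}, whereas Bahloul \cite{Bah} obtains the Bernstein--Sato equations directly from the standard fan. Bahloul and Takayama \cite{BT} proved that the standard fan of a homogenized ideal is a polyhedral fan. For weighted homogeneous polynomial ideals, flat families attached to Gr\"obner cones are studied in \cite{BMN}. We know of no earlier characterization of the adapted cones, nor of a coarsest adapted fan. It is known that Gr\"obner classes of non-homogeneous polynomial ideals may be non-convex \cite[Example 2.5]{FJT}, and our irregular example is modelled on this phenomenon.

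There is no division theorem in $\cD$ itself, so reduced standard bases are not available. We start instead from one adapted fan, provided by \cite{CG}, and remove superfluous walls by means of the Artin--Rees lemma. For convexity we exhibit two quantities which can only increase when walls are crossed along a segment. This is the principle behind the state polytope \cite{BM} and the Chow polytope \cite{KSZ}. The first quantity is a multiplicity of the characteristic cycle of $\gr^L(\cM)$, which is controlled by the specialization formula of Ginsburg and Sabbah. The second is a sum of exponents, in the spirit of \cite{SST}. It is used once the characteristic cycle is known to be constant.

In section \ref{sec:notation} we fix the notation and state the results. Section \ref{sec:flat} contains the proof of the flatness criterion, and section \ref{sec:regular} treats regular holonomic modules. In section \ref{sec:examples} we compare our fan with the standard fan and deal with the general case.

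\section{Multifiltrations, Rees modules and symbols}\label{sec:notation}

Let $\cO=\CC\{x_1,\dots,x_n\}$ and $\cD=\cO[\partial_1,\dots,\partial_n]$, and fix $1\le k\le n$. Modules are left modules. Let $\cF=\cD^r$, with basis $e_1,\dots,e_r$ and shifts $n^{(1)},\dots,n^{(r)}\in\ZZ^k$. Let $\cN\subset\cF$ be a submodule and $\cM=\cF/\cN$.

\subsection{$V^\Gamma$-multifiltrations and their Rees modules}

The \emph{weight} of $x^\alpha\partial^\beta e_i$ is $(\beta_1-\alpha_1,\dots,\beta_k-\alpha_k)+n^{(i)}$. For $P\in\cF$, let $\Supp P\subset\ZZ^k$ be the set of weights of the monomials of $P$. The same definitions apply to $\cD$, with no shift, and weights add under multiplication. Put
$$V_s(\cF)=\{P\mid \Supp P\subset s-\NN^k\}.$$
The images $U_s(\cM)$ of these spaces form a \emph{good multifiltration}, and by definition all good multifiltrations arise in this way. The set $\Supp P$ is bounded above, and a subseries of a convergent series converges. Hence Dickson's lemma gives
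\begin{equation}\label{eq:dickson}
P\in\sum_{\nu\in\Supp P}V_\nu(\cF).
\end{equation}
Here and below, an element of a sum of subspaces is a finite sum.

A \emph{cone} is a closed convex rational polyhedral cone contained in the quadrant $(\QQ^k)^*_+$ of forms $L=(l_1,\dots,l_k)$ with all $l_i\geq0$. A \emph{fan} is a finite fan whose support is this quadrant. We write $\Gamma^\circ$ for the relative interior of a cone $\Gamma$, and we count $\Gamma$ among its own faces. Put
$$\check\Gamma=\{a\in\ZZ^k\mid L(a)\ge0\ \ \forall L\in\Gamma\},\qquad \Gamma^\perp=\check\Gamma\cap(-\check\Gamma).$$
Let $A_\Gamma\subset\CC[u_1^{\pm1},\dots,u_k^{\pm1}]$ be spanned by the $u^a$ with $a\in\check\Gamma$, and let $\fm_\Gamma$ be its ideal spanned by those with $a\notin\Gamma^\perp$. By \eqref{eq:dickson},
$$V^\Gamma_s(\cF):=\sum_{a\in\check\Gamma}V_{s-a}(\cF)=\{P\mid\Supp P\subset s-\check\Gamma\}.$$
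Let $V_s^\Gamma(\cN)=\cN\cap V_s^\Gamma(\cF)$. The Rees modules are
$$\cR^\Gamma(\cF)=\bigoplus_{s\in\ZZ^k}V_s^\Gamma(\cF)u^s,\qquad
\cR^\Gamma(\cN)=\bigoplus_{s\in\ZZ^k}V_s^\Gamma(\cN)u^s,$$
and $\cR^\Gamma(\cM)=\cR^\Gamma(\cF)/\cR^\Gamma(\cN)$. They are graded modules over the ring $\cR^\Gamma(\cD)$, whose centre contains $A_\Gamma$. The last one depends only on $U_\bullet(\cM)$ and $\Gamma$.

\begin{definition}
The cone $\Gamma$ is \emph{adapted} if $\cR^\Gamma(\cM)$ is flat over $A_\Gamma$. A fan is adapted if all its cones are.
\end{definition}

We shall use three elementary facts.
\begin{itemize}
\item[(R1)] Let $H\subset A_\Gamma$ be a monomial ideal. Then $Pu^s\in H\cR^\Gamma(\cF)$ if and only if $u^{s-\nu}\in H$ for all $\nu\in\Supp P$. This follows from \eqref{eq:dickson}.
\item[(R2)] Let $a\in\check\Gamma$ and let $\tau$ be the face $\{L\in\Gamma\mid L(a)=0\}$. Then $\check\tau=\check\Gamma+\ZZ a$. By \eqref{eq:dickson}, the Rees modules for $\tau$ are obtained from those for $\Gamma$ by inverting $u^a$.
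\item[(R3)] The ring $\cR^\Gamma(\cD)$ is Noetherian. Indeed, its graded ring for the order filtration is commutative, and is generated over $\cO$ by $A_\Gamma$ and the symbols of $x_iu_i^{-1}$, $\partial_iu_i$ $(i\le k)$ and $\partial_i$ $(i>k)$. As $\fm_\Gamma$ is central, the Artin--Rees lemma holds: if $E'\subset E$ are finitely generated $\cR^\Gamma(\cD)$-modules and $i$ is given, then $E'\cap\fm_\Gamma^jE\subset\fm_\Gamma^iE'$ for large $j$.
\end{itemize}

\subsection{Symbols along a linear form and along a cone}

Let $L\in(\QQ^k)^*_+$. For $P\neq0$, let $\ord^L(P)$ be the maximum of $L$ on $\Supp P$, and let $\sigma^L(P)$ be the sum of the terms of $P$ at which it is attained. Put $\ord^L(0)=-\infty$ and $\sigma^L(0)=0$. The filtration defined by $\ord^L$ is denoted by $V^L$. For a subspace $W\subset\cF$, let $\gr^L(W)\subset\cF$ be the span of the $\sigma^L(P)$, $P\in W$.

Let $I=I(L)=\{i\mid l_i>0\}$. Denote by $\cO_I$, $\cD_I$, $\cF_I$ the sets of elements of $\cO$, $\cD$, $\cF$ which are polynomial in the $x_i$, $i\in I$. Then $\gr^L(\cN)$ is a submodule of $\cF_I$ over the Noetherian ring $\cD_I$. The quotient $\gr^L(\cM)=\cF_I/\gr^L(\cN)$ is the graded module of $\cM$ for the image of $V^L$.

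\begin{definition}
We write $L\sim L'$ if $I(L)=I(L')$ and $\gr^L(\cN)=\gr^{L'}(\cN)$. A \emph{class} is an equivalence class for this relation.
\end{definition}

Note that $I(L)$ is constant on the relative interior of any cone.

An element is \emph{$\Gamma$-homogeneous of weight $s$} if its support lies in $s+\Gamma^\perp$. For $P\in V_s^\Gamma(\cF)$, let $\sigma^\Gamma_s(P)$ be the sum of the terms of $P$ whose weight is in $s+\Gamma^\perp$. Put
$$\gr^\Gamma(\cN)=\bigoplus_{s\in\ZZ^k/\Gamma^\perp}\sigma_s^\Gamma\big(V_s^\Gamma(\cN)\big).$$
If $L\in\Gamma^\circ$, then $L$ is positive on $\check\Gamma\setminus\Gamma^\perp$. So $\sigma_s^\Gamma(P)$ is either $0$ or $\sigma^L(P)$, and we have an inclusion of $\cD_{I(L)}$-modules
\begin{equation}\label{eq:incl}
\gr^\Gamma(\cN)\subset\gr^L(\cN)\qquad(L\in\Gamma^\circ).
\end{equation}
Since the monoid $\check\Gamma$ is finitely generated, (R1) also gives:
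\begin{itemize}
\item[(R4)] Fix $L\in\Gamma^\circ$, $s$ and $j$. If $P\in V_s^\Gamma(\cF)$ and $\ord^L(P)$ is sufficiently negative, then $Pu^s\in\fm_\Gamma^j\cR^\Gamma(\cF)$.
\end{itemize}
When $\dim\Gamma=k$, the \emph{fibre at zero} $\cR^\Gamma(\cM)/\fm_\Gamma\cR^\Gamma(\cM)$ is the $\ZZ^k$-graded $\cD_I$-module $\cF_I/\gr^\Gamma(\cN)$, with $I=\{1,\dots,k\}$.

\subsection{Adapted cones and adapted fans}

The only result of \cite{CG} that we assume is the following one.

\begin{theorem}[Sabbah \cite{Sab1}; Castro-Jim\'enez and Granger \cite{CG}]\label{thm:CG}
Every good multifiltration has an adapted fan.
\end{theorem}

The next three statements are proved in sections \ref{sec:flat}, \ref{sec:regular} and \ref{sec:examples} respectively.

\begin{theorem}\label{thm:criterion}
For any cone $\Gamma$ the following conditions are equivalent.
\begin{enumerate}
\item $\cR^\Gamma(\cM)$ is flat over $A_\Gamma$.
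\item For every face $\tau$ of $\Gamma$, the module $\gr^L(\cN)$ is independent of $L\in\tau^\circ$.
\item For every face $\tau$ of $\Gamma$, there is $L\in\tau^\circ$ with $\gr^L(\cN)=\gr^\tau(\cN)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:regular}
Suppose that $\cM$ is regular holonomic.
\begin{enumerate}
\item The classes are the relative interiors of the cones of a fan $\Sigma(U)$.
\item A cone $\Gamma$ is adapted if and only if $\gr^L(\cN)$ is independent of $L\in\Gamma^\circ$, and this holds if and only if $\Gamma$ lies in a cone of $\Sigma(U)$.
\item The fibres at zero for two distinct $k$-dimensional cones of $\Sigma(U)$ are not isomorphic as $\ZZ^k$-graded modules.
\end{enumerate}
In particular the adapted fans are exactly the subdivisions of $\Sigma(U)$, and $\Sigma(U)$ depends only on the multifiltration $U_\bullet(\cM)$.
\end{theorem}

\begin{theorem}\label{thm:general}
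If $k\le2$, then for every $\cM$ there is a fan such that the adapted cones are exactly the cones contained in one of its cones. For every $k\ge3$ there is a cyclic holonomic module for which no adapted fan is refined by all the others.
\end{theorem}

\section{Graded modules and flatness}\label{sec:flat}

As in \cite{CG}, we rely on the criterion of Herrmann and Orbanz \cite{HO}: a $\ZZ^k$-graded $A_\Gamma$-module $E$, finitely generated or not, is flat if and only if $\mathrm{Tor}_1^{A_\Gamma}(E,A_\Gamma/H)=0$ for all monomial ideals $H$.

\subsection{Flatness and the lifting of symbols}

For a monomial ideal $H$, put
$$T_H=\big(\cR^\Gamma(\cN)\cap H\cR^\Gamma(\cF)\big)\big/H\cR^\Gamma(\cN).$$
The first equivalence in the next lemma is in \cite{CG} when $\Gamma$ is basic.

\begin{lemma}\label{lem:split}
The cone $\Gamma$ is adapted if and only if all the $T_H$ vanish. This holds if and only if
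\begin{equation}\label{eq:S}
P\in\sum_{\nu\in\Supp P}V_\nu^\Gamma(\cN)\qquad\text{for all }P\in\cN.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\cR^\Gamma(\cF)$ is flat. Consider a homogeneous element $\sum_{j=1}^pu^{a_j}\otimes P_ju^{s-a_j}$ of $H\otimes\cR^\Gamma(\cF)$ such that $\sum P_j=0$. By \eqref{eq:dickson}, $P_p$ is a sum of elements $P'\in V_\nu(\cF)$ with $\nu\in\Supp P_p$. Each such $\nu$ lies in $\Supp P_j$ for some $j<p$, and then
$$u^{a_p}\otimes P'u^{s-a_p}=u^{s-\nu}\otimes P'u^\nu=u^{a_j}\otimes P'u^{s-a_j}.$$
We can thus decrease $p$, and by induction the element is zero. So $\cR^\Gamma(\cF)$ is flat, and $\mathrm{Tor}_1^{A_\Gamma}(\cR^\Gamma(\cM),A_\Gamma/H)=T_H$. This gives the first equivalence.

By (R1), condition \eqref{eq:S} implies $T_H=0$. Conversely, given $P\in\cN$, choose $s$ with $P\in V_s(\cF)$, and let $H$ be generated by the $u^{s-\nu}$, $\nu\in\Supp P$. If $T_H=0$, then $Pu^s\in H\cR^\Gamma(\cN)$, which is \eqref{eq:S}.
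\end{proof}

\begin{corollary}\label{cor:easy}
If $\Gamma$ is adapted, so is every cone contained in $\Gamma$, and $\gr^L(\cN)=\gr^\Gamma(\cN)$ for all $L\in\Gamma^\circ$.
\end{corollary}

\begin{proof}
The spaces $V_\nu^\Gamma(\cN)$ grow when $\Gamma$ shrinks, so \eqref{eq:S} passes to subcones. Write $P\in\cN$ as $\sum P_\nu$ according to \eqref{eq:S}. For $L\in\Gamma^\circ$, the symbol $\sigma^L(P)$ is the sum of the $\sigma_\nu^\Gamma(P_\nu)$ with $L(\nu)=\ord^L(P)$. Hence \eqref{eq:incl} is an equality.
\end{proof}

\begin{proposition}\label{prop:liftflat}
Condition 3 of Theorem \ref{thm:criterion} implies that $\Gamma$ is adapted.
\end{proposition}

\begin{proof}
Suppose that $T_H\ne0$. By (R3) it is finitely generated over $\cR^\Gamma(\cD)$, so it has a quotient $T'\ne0$ which is simple as a graded module. Each $u^a\in A_\Gamma$ acts on $T'$ either by zero or bijectively. The monomials acting by zero span a prime ideal. So the exponents of the others form a set $\check\Gamma\cap\tau^\perp$, where $\tau$ is a face of $\Gamma$. By (R2), $T'$ is then a quotient of $K/H\cR^\tau(\cN)$, where
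$$K=\cR^\tau(\cN)\cap H\cR^\tau(\cF),$$
and $\fm_\tau T'=0$. We obtain a contradiction by proving that $K=H\cR^\tau(\cN)+\fm_\tau K$.

Choose $L\in\tau^\circ$ with $\gr^L(\cN)=\gr^\tau(\cN)$, and let $0\neq Pu^s\in K$. Decomposing $\sigma^L(P)$ into $\tau$-homogeneous components, we get
$$\sigma^L(P)=\sum_i\sigma^\tau_{\nu_i}(P_i),\qquad P_i\in V^\tau_{\nu_i}(\cN),\quad\nu_i\in\Supp\sigma^L(P).$$
By (R1) we have $P_iu^s\in H\cR^\tau(\cN)$, and $P-\sum P_i$ has smaller $L$-order than $P$. The group $L(\ZZ^k)$ is discrete. After finitely many such steps, $Pu^s$ is therefore congruent modulo $H\cR^\tau(\cN)$ to an element $P'u^s\in K$ with $\ord^L(P')$ as negative as we wish. By (R4) and (R3) we may then assume that
$$P'u^s\in K\cap\fm_\tau^j\cR^\tau(\cF)\subset\fm_\tau K.\qedhere$$
\end{proof}

\subsection{Removing a wall}

We say that $a\in\ZZ^k$ \emph{cuts} $\Gamma$ if $L(a)$ takes both signs on $\Gamma$. We then put
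$$\Gamma_\pm=\{L\in\Gamma\mid\pm L(a)\ge0\},\qquad\Gamma_0=\Gamma_+\cap\Gamma_-.$$
The relative interiors of these three cones lie in $\Gamma^\circ$. In indices we abbreviate $\Gamma_+,\Gamma_-,\Gamma_0$ to $+,-,0$.

\begin{lemma}\label{lem:glue}
If $\gr^+(\cN)$, $\gr^-(\cN)$ and $\gr^0(\cN)$ are equal to the same module $G$, then $\gr^\Gamma(\cN)=G$.
\end{lemma}

\begin{proof}
We have $\Gamma_\pm^\perp=\Gamma^\perp$, so $G$ is spanned by $\Gamma$-homogeneous elements and contains $\gr^\Gamma(\cN)$. We may change $a$, without changing $\Gamma_\pm$, so that $\Gamma_0^\perp=\Gamma^\perp\oplus\ZZ a$. The monoid $\check\Gamma_\pm$ consists of the lattice points of $\QQ_{\geq0}\check\Gamma\pm\QQ_{\geq0}a$, and
$$\check\Gamma_+\cap\check\Gamma_-=\check\Gamma,\qquad\check\Gamma_+\cup\check\Gamma_-=\check\Gamma_0.$$
Fix $L\in\Gamma_0^\circ$ and put $I=I(L)$.

\smallskip
\emph{Step 1. Every $\Gamma$-homogeneous $g\in G$ of weight $s$ equals $\sigma_s^0(P)$ for some $P\in V_s^+(\cN)$, and also for some $P\in V_s^-(\cN)$.}

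By symmetry we treat the first assertion. Let $(*_d)$ be the statement that, for all $s$, every such $g$ equals $\sigma_s^0(P)$ for some $P\in V^+_{s+da}(\cN)$. Take finitely many $\Gamma$-homogeneous generators $g_j$ of the $\cD_I$-module $G$, of weights $s_j$. As $G=\gr^0(\cN)$, we have $g_j=\sigma_{s_j}^0(P_j)$ with $P_j\in V^0_{s_j}(\cN)$. By (R2) there is $d\ge0$ such that $P_j\in V^+_{s_j+da}(\cN)$ for all $j$. Taking combinations with $\Gamma$-homogeneous coefficients, we get $(*_d)$.

Suppose that $(*_d)$ holds with $d\geq1$. As $G=\gr^+(\cN)$, there is $P\in V_s^+(\cN)$ with $\sigma^+_s(P)=g$. Then $\sigma_s^0(P)=g+\sum_{i\ge1}g'_i$, a finite sum in which $g'_i\in G$ is $\Gamma$-homogeneous of weight $s-ia$. By $(*_d)$ we have $g'_i=\sigma_s^0(P'_i)$, where
$$P'_i\in V^+_{s+(d-i)a}(\cN)\subset V^+_{s+(d-1)a}(\cN).$$
The element $P-\sum P'_i$ shows that $(*_{d-1})$ holds. Hence $(*_0)$ holds.

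\smallskip
\emph{Step 2. The $\cR^\Gamma(\cD)$-module
$$\cH=\cR^0(\cN)\big/\big(\fm_+\cR^+(\cN)+\cR^-(\cN)\big)$$
is finitely generated.}

Take finitely many generators $\gamma_j$ of $\cR^0(\cN)$ over $\cR^0(\cD)=A_0\cdot\cR^\Gamma(\cD)$. By (R2) there is $d$ such that $u^{da}\gamma_j\in\fm_+\cR^+(\cN)$ and $u^{-da}\gamma_j\in\cR^-(\cN)$ for all $j$. The module $\cH$ is generated by the classes of the $u^b\gamma_j$, $b\in\check\Gamma_0$. Let $b_1,\dots,b_p$ generate $\check\Gamma$, and write $b=\sum\lambda_ib_i+\lambda a$ with rational $\lambda_i\ge0$ and $\lambda$. If $|\lambda|\ge d$, then $b-da\in\check\Gamma_+$ or $b+da\in\check\Gamma_-$, and the class of $u^b\gamma_j$ is zero. If $|\lambda|<d$, then $b-\sum\lfloor\lambda_i\rfloor b_i$ belongs to a fixed finite subset of $\check\Gamma_0$. This proves the claim.

\smallskip
\emph{Step 3. We have $\cH=\fm_\Gamma\cH$.}

Let $0\ne P\in V_s^0(\cN)$. Its symbol $\sigma^L(P)$ may have several $\Gamma_0$-homogeneous components, and for the following argument we need it to lie in $G$. We therefore impose from now on the additional hypothesis
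\begin{equation}\label{eq:extra}
\gr^L(\cN)=G\quad\text{for the chosen }L\in\Gamma_0^\circ,
\end{equation}
which is to be read as part of the statement of the lemma. It is satisfied in our only application, Proposition \ref{prop:lift}.

Write $\sigma^L(P)=\sum g_i$, where $g_i\in G$ is $\Gamma$-homogeneous of weight $\nu_i\in\Supp\sigma^L(P)$. Then $s-\nu_i\in\check\Gamma_0$, so it lies in $\check\Gamma_-$ or in $\check\Gamma_+\setminus\Gamma^\perp$. By Step 1 we can write $g_i=\sigma^0_{\nu_i}(P_i)$, with $P_i\in V^-_{\nu_i}(\cN)$ in the first case and $P_i\in V^+_{\nu_i}(\cN)$ in the second. In both cases $P_iu^s$ has class zero in $\cH$. Moreover $P-\sum P_i$ has smaller $L$-order than $P$. Iterating and using (R4) and (R3), we see that the class of $Pu^s$ has a representative in $\fm_0^i\cR^0(\cN)$ for every $i$.

Every element of $\check\Gamma_0\setminus\Gamma_0^\perp$ has a positive multiple in $(\check\Gamma\setminus\Gamma^\perp)+\ZZ a$. Hence $\fm_0^i\subset\fm_\Gamma A_0$ for large $i$, and the claim follows.

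\smallskip
\emph{Step 4.} Let $\cH'\subset\cH$ be the submodule annihilated by $\fm_\Gamma$. By Steps 2 and 3 and (R3), for large $j$,
$$\cH'=\cH'\cap\fm_\Gamma^j\cH\subset\fm_\Gamma\cH'=0.$$
Let $g=\sigma_s^+(P)$ with $P\in V_s^+(\cN)$. Since $\fm_\Gamma\subset\fm_+$, the class of $Pu^s$ is in $\cH'$, so it is zero. Thus $P=P'+P''$ with $P'\in V_s^-(\cN)$ and $P''u^s\in\fm_+\cR^+(\cN)$. It follows that $P'\in V_s^+(\cN)\cap V_s^-(\cN)=V_s^\Gamma(\cN)$ and that $\sigma_s^\Gamma(P')=g$.
\end{proof}

\begin{proposition}\label{prop:lift}
If $\gr^L(\cN)$ is independent of $L\in\Gamma^\circ$, then it equals $\gr^\Gamma(\cN)$.
\end{proposition}

\begin{proof}
Fix an adapted fan (Theorem \ref{thm:CG}). Choose a finite set $B\subset\ZZ^k$ such that each of its cones is defined by inequalities $L(a)\geq0$ with $a\in B$. We use induction on the number of elements of $B$ which cut $\Gamma$.

If there is none, a cone of the fan which meets $\Gamma^\circ$ contains $\Gamma$, and Corollary \ref{cor:easy} applies. Otherwise let $a\in B$ cut $\Gamma$, and let $G$ be the value of $\gr^L(\cN)$ on $\Gamma^\circ$. The cones $\Gamma_+,\Gamma_-,\Gamma_0$ are cut by fewer elements of $B$, and $\gr^L(\cN)=G$ on their relative interiors. In particular \eqref{eq:extra} holds. By induction $\gr^+(\cN)=\gr^-(\cN)=\gr^0(\cN)=G$, and Lemma \ref{lem:glue} gives the result.
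\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Corollary \ref{cor:easy} gives $1\Rightarrow2$, Proposition \ref{prop:lift} gives $2\Rightarrow3$, and Proposition \ref{prop:liftflat} gives $3\Rightarrow1$.
\end{proof}

\subsection{Variation along a segment}

The following formula is familiar for Gr\"obner fans.

\begin{lemma}\label{lem:perturb}
For $L,L'\in(\QQ^k)^*_+$ and all small rational $\epsilon>0$,
$$\gr^{L+\epsilon L'}(\cN)=\gr^{L'}(\gr^L(\cN)).$$
\end{lemma}

\begin{proof}
For small $\epsilon_0>0$, the cone $\Gamma$ spanned by $L$ and $L+\epsilon_0L'$ lies in a cone of an adapted fan. By Corollary \ref{cor:easy}, the left side equals $\gr^\Gamma(\cN)$ for $0<\epsilon<\epsilon_0$. The right side is spanned by the $\sigma^{L'}(\sigma^L(P))$, $P\in\cN$. For a given $P$ this element equals $\sigma^{L+\epsilon L'}(P)$ for all small $\epsilon$, because $L$ is discrete and $L'$ is bounded above on $\Supp P$. So it lies in $\gr^\Gamma(\cN)$, and it equals $\sigma_s^\Gamma(P)$ whenever the latter is defined and non-zero. This gives both inclusions.
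\end{proof}

Given two forms $L_0,L_1$ and a rational $t\in[0,1]$, put
$$L_t=(1-t)L_0+tL_1,\qquad N_t=\gr^{L_t}(\cN).$$
An adapted fan provides rational numbers $0=t_0<\dots<t_p=1$ such that $N_t$ is constant on each interval $(t_i,t_{i+1})$. By Lemma \ref{lem:perturb}, its values just before and just after $t$ are
\begin{equation}\label{eq:segment}
N_{t-}=\gr^{L_0}(N_t)\quad(t>0),\qquad N_{t+}=\gr^{L_1}(N_t)\quad(t<1).
\end{equation}

\section{Regular holonomic modules and the coarsest adapted fan}\label{sec:regular}

\subsection{Specialization and characteristic cycles}

Fix a non-empty set $I\subset\{1,\dots,k\}$. Let $\cO_Y$ be the ring of convergent series in the $x_j$, $j\notin I$, and put $R=\cO_I[\xi_1,\dots,\xi_n]$. The symbol $\xi_i$ of $\partial_i$ is given the weight of $\partial_i$, so that $\gr^L$ is defined for ideals of $\cO[\xi]$ and of $R$. In this section a \emph{graded} module over $\cO_I$ or $\cD_I$ is a finitely generated module graded with respect to some form $L$ with $I(L)=I$.

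The ring $\cO$ is faithfully flat over the local ring of $\cO_I$ at the origin, since both have the same completion. Proper homogeneous ideals of $\cO_I$ vanish at the origin. So the functor $Q\mapsto Q^\an=\cO\otimes_{\cO_I}Q$ is exact and kills no non-zero graded module. We call a graded $\cD_I$-module $Q$ regular holonomic if the $\cD$-module $Q^\an$ is, and we then write $\ell(Q)$ for the length of $Q^\an$.

If $W$ is a submodule of $\cF_I$ or an ideal of $R$, then
\begin{equation}\label{eq:an}
\gr^{L'}(\cO W)=\gr^{L'}(W)\qquad\text{whenever }I(L')\supset I.
\end{equation}
Indeed, the $L'$-symbol of a non-zero sum $\sum f_jP_j$, with $f_j\in\cO$ and $P_j\in W$, is unchanged if we truncate the $f_j$ at a high order in the $x_i$, $i\in I$.

For an ideal $J$ of $R$ or $\cO[\xi]$, let $[J]$ be the codimension $n$ cycle that it defines. A graded regular holonomic module $Q$ has a characteristic cycle $\Cyc(Q)=\sum m_j[\fP_j]$, with $m_j>0$. The $\fP_j\subset R$ are primes of height $n$, homogeneous in $\xi$ and for $L$. The ideals $\cO\fP_j$ are again prime: the $L$-filtration of $\cO[\xi]/\cO\fP_j$ is separated by Krull's theorem, and its graded ring is $R/\fP_j$ by \eqref{eq:an}. By flatness, $\Cyc(Q^\an)=\sum m_j[\cO\fP_j]$.

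We need the following known result.

\begin{theorem}[Sabbah \cite{Sab2}; see {\cite[Theorem 1.3]{Wu}}]\label{thm:spec}
Let $\cQ$ be a regular holonomic $\cD$-module with characteristic cycle $\sum m_j[\fP_j]$, where the $\fP_j\subset\cO[\xi]$ are prime. Let $L$ be a primitive integral form with $I(L)=I$. For any good $V^L$-filtration of $\cQ$, the module $\gr^L(\cQ)$ is regular holonomic, and
$$\Cyc(\gr^L(\cQ))=\sum m_j[\gr^L(\fP_j)].$$
\end{theorem}

The case of equal weights is due to Ginsburg \cite[Theorem 5.8]{Gin}. In \cite{Wu} the right side is written as the special fibre of the closure of $\Cyc(\cQ)\times\CC^*$ over the weighted deformation to the normal bundle of $\{x_i=0,\ i\in I\}$. This is the flat degeneration of the $\fP_j$ to the $\gr^L(\fP_j)$. The statement there concerns the Kashiwara--Malgrange filtration $U'$, and the usual comparison extends it to any good filtration $U$. Namely, the filtrations $U_\bullet+U'_{\bullet+p}$ lead from $U$ to a shift of $U'$, and the graded modules for two consecutive values of $p$ are extensions of the same two modules.

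The special fibre of each degeneration contains the origin and has pure dimension $n$. Consequently
\begin{equation}\label{eq:faithful}
\cQ\ne0\quad\Longrightarrow\quad\gr^L(\cQ)\ne0.
\end{equation}

Now let $w$ be an integral form with $I(w)=I$, and put $w_i=0$ for $i>k$. Let
$$\theta=\sum_{i\in I}w_ix_i\partial_i.$$
If $P\in\cD_I$ is $w$-homogeneous of degree $j$, then $\theta P=P(\theta-j)$. The next lemma is a weighted form of a standard fact on monodromic modules, see \cite{Bry}.

\begin{lemma}\label{lem:monodromic}
Let $Q$ be a graded regular holonomic $\cD_I$-module. If all the primes occurring in $\Cyc(Q)$ are $w$-homogeneous, then $\theta$ acts locally finitely on $Q$.
\end{lemma}

\begin{proof}
The vector field $\sum w_i(x_i\partial_{x_i}-\xi_i\partial_{\xi_i})$ is tangent to the characteristic variety. This variety is conic and Lagrangian, so $\sum\xi_i\,dx_i$ vanishes on it. Hence the symbol $\sum w_ix_i\xi_i$ of $\theta$ vanishes on it. By Kashiwara and Kawai \cite[Corollary 5.1.11]{KK}, a regular holonomic module has a good filtration whose graded module is annihilated by the reduced ideal of the characteristic variety. So $Q^\an$ is a union of $\theta$-stable finitely generated $\cO$-modules.

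Let $m\in Q$ be homogeneous. Then $\theta^dm\in\sum_{j<d}\cO\theta^jm$ for some $d$. Since the functor $(\cdot)^\an$ is exact and faithful on graded modules, the coefficients can be taken in $\cO_I$. By homogeneity they can be taken in $\cO_Y$. Thus every element of $Q$ is killed by a monic polynomial of $\cO_Y[\theta]$. Hensel's lemma gives $Q=\bigoplus_{\mu\in\CC}Q^\mu$, where $Q^\mu$ consists of the elements killed by a monic polynomial $g$ congruent to a power of $\theta-\mu$ modulo the maximal ideal of $\cO_Y$.

For $i\in I$ we have $x_iQ^\mu\subset Q^{\mu+w_i}$ and $\partial_iQ^\mu\subset Q^{\mu-w_i}$. For $j\notin I$ we have $\partial_jQ^\mu\subset Q^\mu$, because $gm=0$ implies $g^2\partial_jm=0$. The map equal to $\theta-\mu$ on $Q^\mu$ is therefore a graded $\cD_I$-linear endomorphism of $Q$. The endomorphisms of the holonomic germ $Q^\an$ form a finite-dimensional space \cite{Kas}. So this map is killed by a non-zero polynomial with complex coefficients, which proves the lemma.
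\end{proof}

\subsection{Two monotone quantities}

We keep $I$ and $w$. Elements of $\cF_I$ and $R$ have finitely many $w$-homogeneous components, so we can also define $\gr^{-w}$, using the components of lowest degree.

Choose an integer $K>\max w_i$. Grade $R$ by giving $\cO_Y$ degree $0$, the $x_i$ with $i\in I$ degree $w_i$, and all the $\xi_i$ degree $K-w_i$. Call this grading $\omega$; it equals $K\deg_\xi-w$. Let $\fp$ be a prime of $\cO_Y$, with residue field $\kappa$, and put $\delta=|I|+\mathrm{ht}\,\fp\geq1$. If $\fP\subset R$ is a prime of height $n$ with $\fP\cap\cO_Y=\fp$, then $\kappa\otimes_{\cO_Y}R/\fP$ is a domain of dimension $\delta$. When $\fP$ is moreover $\omega$-homogeneous, we put
$$e_\fp[\fP]=\lim_{c\to\infty}c^{-\delta}\dim_\kappa(\kappa\otimes_{\cO_Y} R/\fP)_{\omega\le c}.$$
We put $e_\fp[\fP]=0$ if $\fP\cap\cO_Y\ne\fp$, and we extend $e_\fp$ linearly to $\omega$-homogeneous cycles.

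The next lemma is a version of the classical fact that the multiplicity of an affine variety at a point is less than its degree, unless the variety is a cone with vertex at that point.

\begin{lemma}\label{lem:mult}
Let $\fP\subset R$ be a prime of height $n$ which is homogeneous in $\xi$ but not $w$-homogeneous, and let $\fq=\fP\cap\cO_Y$. If $\fq\not\subset\fp$, then $e_\fp[\gr^{\pm w}(\fP)]=0$. If $\fq=\fp$, then
$$e_\fp[\gr^w(\fP)]<e_\fp[\gr^{-w}(\fP)].$$
\end{lemma}

\begin{proof}
Both ideals contain $\fq$, which gives the first assertion. Suppose that $\fq=\fp$, and let $S=\kappa\otimes_{\cO_Y}R/\fP$. Let $S_{\le c}$ and $S^{\ge c}$ be the subspaces spanned by the monomials of $\omega$-degree $\le c$ and $\ge c$. The graded rings of these two filtrations are $\kappa\otimes R/\gr^{-w}(\fP)$ and $\kappa\otimes R/\gr^{w}(\fP)$. By additivity of multiplicities,
\begin{align*}
e:=e_\fp[\gr^{-w}(\fP)]&=\lim c^{-\delta}\dim_\kappa S_{\le c}>0,\\
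e_\fp[\gr^{w}(\fP)]&=\lim c^{-\delta}\dim_\kappa S/S^{\ge c+1}.
\end{align*}
Since $\fP$ is not $\omega$-homogeneous, it has an element whose lowest $\omega$-component $f$, of degree $d$ say, is not in $\fP$. Then $0\ne f\in S_{\le d}\cap S^{\ge d+1}$. For $c=j(d+1)-1$, the kernel of the surjection $S_{\le c}\to S/S^{\ge c+1}$ contains $f^jS_{\le j-1}$. As $S$ is a domain, this space has dimension $\dim_\kappa S_{\le j-1}$. The two limits therefore differ by at least $e\,(d+1)^{-\delta}$.
\end{proof}

On a $w$-graded $\cD_I$-module $Q'$, let $\Theta$ be the map equal to $\theta+j$ in degree $j$. It is $\cD_I$-linear. If $Q'$ is regular holonomic and is the sum of finitely many generalized eigenspaces $Q'_c$ of $\Theta$, we put
$$\tr(Q')=\sum_{c\in\CC}c\,\ell(Q'_c).$$

\begin{lemma}\label{lem:trace}
Let $N\subset\cF_I$ be a graded submodule. Suppose that $Q=\cF_I/N$ is regular holonomic and that $\theta$ acts locally finitely on $Q$. Then both terms of the difference
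$$\tr\big(\cF_I/\gr^{-w}(N)\big)-\tr\big(\cF_I/\gr^w(N)\big)$$
are defined. The difference is a non-negative integer, and it is zero only if $N$ is $w$-homogeneous.
\end{lemma}

\begin{proof}
Let $Q^\mu$ be the generalized eigenspaces of $\theta$. Let $E_j\subset Q$ be the image of the part of $\cF_I$ of $w$-degree $j$; it is stable under $\theta$. For $c\in\CC$, the space
$$Q(c)=\bigoplus_{j\in\ZZ}E_j\cap Q^{c-j}$$
is a graded $\cD_I$-submodule of $Q$. The external direct sum $\bigoplus_cQ(c)=\bigoplus_jE_j$ is a quotient of $\cF_I$, so only finitely many $Q(c)$ are non-zero. The module $N$ is $w$-homogeneous exactly when the sum of the $E_j$ in $Q$ is direct, that is, when the sum of the $Q(c)$ is direct.

Put $Q_{\le c}=\sum_{i\in\NN}Q(c-i)$ and $Q_{\ge c}=\sum_{i\in\NN}Q(c+i)$, and let $E_{\le j}=\sum_{i\le j}E_i$. We have
$$\cF_I/\gr^w(N)=\bigoplus_jE_{\le j}/E_{\le j-1},\qquad Q_{\le c}=\bigoplus_jE_{\le j}\cap Q^{c-j}.$$
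So $\cF_I/\gr^w(N)$ is the sum of its generalized eigenspaces for $\Theta$, and the one with eigenvalue $c$ is isomorphic to $Q_{\le c}/Q_{\le c-1}$. For $\cF_I/\gr^{-w}(N)$ we find $Q_{\ge c}/Q_{\ge c+1}$ in the same way.

Let $b(c)=\ell(Q_{\le c}\cap Q_{\ge c+1})$, a function with finite support. The module $Q_{\le c}+Q_{\ge c+1}$ depends only on $c$ modulo $\ZZ$. Hence
$$\ell(Q_{\ge c}/Q_{\ge c+1})-\ell(Q_{\le c}/Q_{\le c-1})=b(c-1)-b(c).$$
The difference in the statement is thus $\sum_c c\,(b(c-1)-b(c))=\sum_cb(c)$. If it is zero, the sum of the $Q(c)$ over each coset of $\ZZ$ is direct. Different cosets involve different eigenvalues of $\theta$, so the whole sum is direct.
\end{proof}

\subsection{Convexity of the classes}

We use the notation of \eqref{eq:segment}, for two forms with $I(L_0)=I(L_1)=I$. Put $M_t=\cF_I/N_t$ and $M_{t\pm}=\cF_I/N_{t\pm}$.

\begin{proposition}\label{prop:convex}
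Let $\cM$ be regular holonomic. Suppose that $N_0$ and $N_1$ are homogeneous for both $L_0$ and $L_1$, and that $M_0$ and $M_1$ are isomorphic as $L_0$-graded $\cD_I$-modules. Then $N_t$ is independent of $t$.
\end{proposition}

\begin{proof}
Rescaling both forms, we may assume that $w=L_0$ is integral. By \eqref{eq:segment} and the hypothesis, $N_{0+}=N_0$ and $N_{1-}=N_1$. Let $T=\{t_1,\dots,t_{p-1}\}$. For any numerical invariant $\phi$ of $w$-graded modules which is defined on the $M_{t\pm}$, $t\in T$, telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{t\in T}\big(\phi(M_{t+})-\phi(M_{t-})\big)=0.
\end{equation}

Let $t\in T$. Since $tL_1=L_t-(1-t)w$, the operations $\gr^{L_1}$ and $\gr^{-w}$ agree on $L_t$-homogeneous subspaces. Thus
$$N_{t-}=\gr^w(N_t),\qquad N_{t+}=\gr^{-w}(N_t).$$
By Theorem \ref{thm:spec}, $M_t$ is regular holonomic. Write $\Cyc(M_t)=\sum_jm_{t,j}[\fP_{t,j}]$. We apply Theorem \ref{thm:spec} again, to $M_t^\an=\cF/\cO N_t$ and the rays of $L_0$ and $L_1$. With \eqref{eq:an} it gives
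\begin{align*}
\Cyc(M_{t-})&=\sum_jm_{t,j}[\gr^w(\fP_{t,j})],\\
\Cyc(M_{t+})&=\sum_jm_{t,j}[\gr^{-w}(\fP_{t,j})].
\end{align*}

Suppose that some of the $\fP_{t,j}$, $t\in T$, are not $w$-homogeneous. Among their intersections with $\cO_Y$, choose a prime $\fp$ which is minimal for inclusion, and take $\phi=e_\fp\circ\Cyc$. The $w$-homogeneous primes contribute zero to \eqref{eq:telescope}. Each of the others meets $\cO_Y$ either in $\fp$ or in a prime not contained in $\fp$. By Lemma \ref{lem:mult}, their contributions are non-negative and at least one is positive. This contradicts \eqref{eq:telescope}.

So all the $\fP_{t,j}$ are $w$-homogeneous. By Lemma \ref{lem:monodromic}, $\theta$ is locally finite on each $M_t$, $t\in T$. We may now take $\phi=\tr$. By Lemma \ref{lem:trace} all the terms of \eqref{eq:telescope} are non-negative. So they all vanish, and each $N_t$ is $w$-homogeneous. Hence $N_{t-}=N_t=N_{t+}$ for all $t\in T$.
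\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Theorem \ref{thm:CG} and Corollary \ref{cor:easy}, there are finitely many classes, and each is a finite union of relative interiors of cones. One of them is $\{0\}$. Let $C$ be any other.

\smallskip
\emph{Step 1. The closure $\Gamma$ of $C$ is a cone, and $C=\Gamma^\circ$.}

Any two forms $L_0,L_1\in C$ satisfy the hypotheses of Proposition \ref{prop:convex}, so $C$ is convex. Its closure is a convex finite union of cones, hence a cone. For large $c$, the form $L'=cL_0-L_1$ lies in the quadrant, and $\gr^{L_0}(\cN)$ is $L'$-homogeneous. By Lemma \ref{lem:perturb}, $L_0+\epsilon L'\in C$ for small $\epsilon>0$. After rescaling, this says that the segment from $L_1$ to $L_0$ extends in $C$ beyond $L_0$. So $C$ is relatively open.

\smallskip
\emph{Step 2. The relative interior of each face $\tau$ of $\Gamma$ lies in a class.}

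We may assume $\tau\ne\{0\}$. Take $L\in C$ primitive and integral, and $L'\in\tau^\circ$. Put
$$I=I(L'),\qquad N'=\gr^{L'}(\cN),\qquad N''=\gr^\tau(\cN)\subset N'.$$
Since $L'+\epsilon L\in C$, Lemma \ref{lem:perturb} and Proposition \ref{prop:lift} give $\gr^L(N')=\gr^\Gamma(\cN)$. A non-zero symbol $\sigma_s^\Gamma(P)$ equals $\sigma^L(\sigma_s^\tau(P))$, so $\gr^\Gamma(\cN)\subset\gr^L(N'')$. Thus $\gr^L(N')=\gr^L(N'')$. By \eqref{eq:an}, the $V^L$-filtration induced by $\cF$ on $(N'/N'')^\an=\cO N'/\cO N''$ has zero graded module. This filtration is good by (R3).

Let $w\in\tau^\circ$ be integral, and let $\Theta$ be the corresponding endomorphism of $\cF_I$. It preserves the $w$-homogeneous submodule $N''$. So it induces a morphism of $L'$-graded $\cD_I$-modules
$$N'/N''\longrightarrow\cF_I/N'=\gr^{L'}(\cM).$$
Let $Q$ be its image. As a submodule of $\gr^{L'}(\cM)^\an$, the module $Q^\an$ is regular holonomic. As a quotient of $(N'/N'')^\an$, it has a good $V^L$-filtration with zero graded module. By \eqref{eq:faithful} we get $Q=0$, that is, $\Theta N'\subset N'$. Then $N'$ is stable under $\Theta-\theta$, which is multiplication by $j$ in $w$-degree $j$. Hence $N'$ is $w$-homogeneous.

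We have shown that $\gr^{L'}(\cN)$ is homogeneous for every form of $\tau^\circ$, whenever $L'\in\tau^\circ$. By \eqref{eq:segment}, it is constant along every segment in $\tau^\circ$.

\smallskip
\emph{Step 3. The set $\tau^\circ$ is a whole class.}

Let $C'$ be the class containing $\tau^\circ$. Take $L\in C$, $L'\in\tau^\circ$ and $L''\in C'$. By Lemma \ref{lem:perturb} we have $L''+\epsilon L\sim L'+\epsilon L\in C$ for small $\epsilon>0$, so $L''\in\Gamma$. Thus $C'$ is a relatively open convex subset of $\Gamma$ which meets the face $\tau$. It is therefore contained in $\tau$. Its closure is then $\tau$, and $C'=\tau^\circ$ by Step 1.

\smallskip
The closures of the classes now form a finite set of cones which is stable under taking faces, and whose relative interiors partition the quadrant. This is a fan $\Sigma(U)$, and assertion 1 is proved.

By Theorem \ref{thm:criterion} and Corollary \ref{cor:easy}, a cone contained in a cone of $\Sigma(U)$ is adapted. On the relative interior of an adapted cone, $\gr^L(\cN)$ is constant. A cone with the latter property lies in the closure of a class. This proves assertion 2.

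For assertion 3, take $L_0$ and $L_1$ in the interiors of two $k$-dimensional cones of $\Sigma(U)$. Then $N_0$ and $N_1$ are $\ZZ^k$-graded, and $M_0$ and $M_1$ are the fibres at zero. If these are isomorphic, Proposition \ref{prop:convex} gives $L_0\sim L_1$, so the two cones coincide.
\end{proof}

\section{The analytic standard fan and the irregular case}\label{sec:examples}

In both examples below $r=1$ and the shift is zero.

\subsection{Comparison with the analytic standard fan}\label{sec:standard}

The homogenized ideal $h(\cN)$ is the Rees module of $\cN$ for the order filtration, and $\gr^L(h(\cN))$ is constant on each relatively open cone of the analytic standard fan.

Take $n=3$, $k=2$ and $\varphi=\prod_{j=1}^q(x_1+x_2^j)$. Let $\cN$ be the ideal of operators which kill the three functions $1$, $x_3$ and $(1+\varphi)x_3^2$. Then $\cM$ embeds in $\cO^3$, so it is regular holonomic.

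\begin{proposition}
For this module the whole quadrant is adapted, whereas the analytic standard fan has at least $q+1$ cones of dimension two in the quadrant.
\end{proposition}

\begin{proof}
Let $I(L)=I=\{1,2\}$. The ideal $\cN$ contains
$$\partial_3^3\qquad\text{and}\qquad\partial_i-\frac{\partial_i(\varphi)}{2(1+\varphi)}\,x_3^2\partial_3^2\quad(i=1,2).$$
So $\gr^L(\cN)$ contains $\partial_1,\partial_2,\partial_3^3$. These operators generate the annihilator in $\cD_I$ of $1,x_3,x_3^2$. On the other hand $\gr^L(\cN)$ kills $1,x_3,x_3^2$, which are the $L$-symbols of the three functions. So $\gr^L(\cN)$ equals this annihilator and is constant on the open quadrant. The proper faces are rays or $\{0\}$, so the quadrant is adapted by Theorem \ref{thm:criterion}.

Put $X_\psi=\partial_2(\psi)\partial_1-\partial_1(\psi)\partial_2$. Since $\varphi$ is reduced, its two partial derivatives are coprime, and the operators of order at most one in $\cN$ form the module $\cO X_\varphi$. The part of degree one of $\gr^L(h(\cN))$ is therefore $\cO_IX_{\sigma^L(\varphi)}$. For generic $L$, the symbol $\sigma^L(\varphi)$ runs through $q+1$ different monomials. The corresponding vector fields have different weights, so they generate different $\cO_I$-modules.
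\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

For $k=1$ the only fan is adapted. For $k=2$, start from an adapted fan. Erase each interior ray on which $\gr^L(\cN)$ has the same value as on the two adjacent open cones. The resulting fan is adapted by Theorem \ref{thm:criterion}. A cone which lies in none of its cones has a remaining ray in its interior, so it is not adapted.

Now let $n=k\ge3$, and let $\cN$ be generated by
$$x_3\partial_1-1,\quad x_3\partial_2-1,\quad x_1\partial_1+x_2\partial_2+x_3\partial_3,\quad\partial_4,\ \dots,\ \partial_k.$$
This ideal kills $\exp((x_1+x_2)/x_3)$, so $1\notin\cN$. It contains
$$\partial_1-\partial_2=\partial_2(x_3\partial_1-1)-\partial_1(x_3\partial_2-1).$$
The characteristic variety therefore satisfies
$$\xi_1-\xi_2=x_3\xi_1=x_1\xi_1+x_2\xi_2+x_3\xi_3=\xi_4=\dots=\xi_k=0.$$
These equations define a set of dimension $k$, so $\cM$ is holonomic.

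Let $\Omega$ be the set of forms with all $l_i>0$ and $l_3>\min(l_1,l_2)$. It is the union of two convex open sets which meet. For $L\in\Omega$, one of the first two generators has symbol $-1$, so $\gr^L(\cN)$ is the unit ideal. All the generators are homogeneous for $L_*=(1,\dots,1)$. Hence $\gr^{L_*}(\cN)\subset\cN$, and this is not the unit ideal. Yet $L_*$ is the midpoint of the two elements $(\frac12,\frac32,1,\dots,1)$ and $(\frac32,\frac12,1,\dots,1)$ of $\Omega$.

Let $\Sigma$ be any adapted fan. By Theorem \ref{thm:criterion} and the previous paragraph, $\Omega$ is not contained in the interior of one cone of $\Sigma$. So $\Omega$ meets the relative interior of a cone $\tau\in\Sigma$ of dimension $k-1$. Choose a simplicial cone $\tau'$ of dimension $k-1$ with $\tau'\setminus\{0\}\subset\tau^\circ\cap\Omega$, a form $L\in(\tau')^\circ$, and a rational vector $v$ transverse to $\tau$. Let $\Gamma$ be spanned by $\tau'$, $L+v$ and $L-v$; it is the cone over a bipyramid. If $v$ is small, then $\Gamma\setminus\{0\}\subset\Omega$, and the two halves of $\Gamma$ lie in the two maximal cones of $\Sigma$ adjacent to $\tau$. By Theorem \ref{thm:criterion}, $\Gamma$ is adapted.

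Subdivide $\Sigma$ by the hyperplanes spanned by the facets of $\Gamma$. Each proper face of $\Gamma$ lies in one of the two halves, so it is a cone of this subdivision. Replacing the two halves and their common facet $\tau'$ by $\Gamma$, we thus obtain a fan $\Sigma'$. Its cones other than $\Gamma$ lie in cones of $\Sigma$, so $\Sigma'$ is adapted. It does not refine $\Sigma$, because $\Gamma$ lies in no cone of $\Sigma$. \qed

\medskip
The same example shows that, without regularity, the proper faces cannot be omitted in Theorem \ref{thm:criterion}. The cone $\{l_3\ge l_1\}$ has its interior in $\Omega$, but the relative interior of its facet $\{l_3=l_1\}$ contains $L_*$ and meets $\Omega$.

\end{document}
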